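\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsthm,amssymb,mathrsfs,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\allowdisplaybreaks[3]

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
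\newcommand{\ud}{\,\mathrm{d}}

\title[Complete asymptotics and uniqueness of kink clusters]
{Complete asymptotics and uniqueness of kink clusters \\ for scalar fields in dimension 1+1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a real scalar field on the line with an even double-well potential.
A kink $n$-cluster is a solution which, for large times, approaches $n$ alternating kinks and antikinks with vanishing velocities.
Jendrej and Lawrie determined the distances between the kinks up to an error $o(1)$.

We prove that the positions of the kinks have an asymptotic expansion to all orders in $1/t$ and $\log t$.
Exactly $n$ coefficients are free, and they define a bijection between $\bR^n$ and the set of kink $n$-clusters.
We also settle two conjectures of Jendrej and Lawrie.
The clusters form a smooth immersed manifold, and arbitrary well-separated initial positions determine exactly one cluster
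which stays close to multi-kink configurations for all positive times.
A solution of the sine-Gordon equation shows that the last condition cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Setting of the problem}
This paper concerns the scalar field equation
\begin{equation}\label{eq:csf}
\p_t^2\phi-\p_x^2\phi+U'(\phi)=0,\qquad (t,x)\in\bR\times\bR,\quad \phi(t,x)\in\bR .
\end{equation}
The potential $U:\bR\to[0,\infty)$ is smooth, even and positive on $(-1,1)$, with $U(1)=0$ and $U''(1)=1$.
The standard examples are the $\phi^4$ model, $U=\frac18(1-\phi^2)^2$, and the sine-Gordon equation, $U=\pi^{-2}(1+\cos\pi\phi)$.
We write $\bs\phi=(\phi,\p_t\phi)$ and $\cE:=H^1(\bR)\times L^2(\bR)$. The energy
\[
E(\bs\phi):=\int_\bR\Big(\frac12(\p_t\phi)^2+\frac12(\p_x\phi)^2+U(\phi)\Big)\ud x
\]
is conserved.

The \emph{kink} is the odd increasing solution $H:\bR\to(-1,1)$ of $\p_xH=\sqrt{2U(H)}$, and $-H$ is the \emph{antikink}.
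We set $M:=\|\p_xH\|_{L^2}^2=E(H,0)$ and $\kappa:=\lim_{x\to\infty}e^x(1-H(x))>0$.
Fix an integer $n\geq2$. For $a\in\bR^n$, let
\[
H(a):=1+\sum_{k=1}^n(-1)^k\big(H(\cdot-a_k)+1\big),\qquad \rho(a):=\sum_{k=1}^{n-1}e^{-(a_{k+1}-a_k)}.
\]
All solutions below take values in the affine space $\cE_n:=(H(a),0)+\cE$, which does not depend on $a$.
The Cauchy problem is globally well-posed in $\cE_n$, see \cite[Proposition 3.2]{JL1}.
The flow is $C^\infty$, because the nonlinearity is a smooth map from $H^1$ to $L^2$.
Closeness to a \emph{multi-kink configuration} is measured by
\[
\delta(\bs\phi_0):=\inf_{a\in\bR^n}\big(\|\bs\phi_0-(H(a),0)\|_\cE^2+\rho(a)\big).
\]

\begin{definition}[Kink $n$-cluster]
A solution $\bs\phi$ of \eqref{eq:csf} is a \emph{kink $n$-cluster} if $\delta(\bs\phi(t))\to0$ as $t\to\infty$.
\end{definition}

By \cite[Proposition 1.2]{JL1}, these are the solutions of least energy among those which asymptotically contain $n$ transitions between the vacua, starting from $1$. Their energy is $nM$.
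When $\delta(\bs\phi(t))$ is small, the \emph{positions} $a(t)$ and the \emph{remainder} $g(t)$ are defined by
\begin{equation}\label{eq:orth}
\phi(t)=H(a(t))+g(t),\qquad \la g(t),\p_xH(\cdot-a_k(t))\ra=0\quad\text{for }1\leq k\leq n,
\end{equation}
see Proposition~\ref{prop:mod}.

\subsection{Main results}
Define $\xi:(0,\infty)\to\bR^n$ by
\begin{equation}\label{eq:xi}
\xi_{k+1}(t)-\xi_k(t)=2\log(\kappa t)-\log\frac{Mk(n-k)}2,\qquad \sum_{k=1}^n\xi_k(t)=0 .
\end{equation}
The main theorem of Jendrej and Lawrie \cite{JL1} states that every kink $n$-cluster satisfies
\[
a_{k+1}-a_k=\xi_{k+1}-\xi_k+o(1),\qquad |a'-\xi'|+\|\bs g\|_\cE=o(t^{-1}).
\]
They also constructed a cluster with any well-separated initial positions, and conjectured that it is unique \cite[Remark 1.5]{JL1}.
In the sequel \cite{JL2}, which uses boosted kinks in the ansatz, they bounded the remainder by $o(t^{-\gamma})$ for all $\gamma<2$.
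They proved uniqueness, among clusters staying close to multi-kinks, when the initial gaps are within a small constant of the gaps of $\xi(t_0)$ for some large $t_0$.
They deduced that the clusters form an $n$-dimensional topological manifold.
Smoothness of this manifold and uniqueness for general positions are stated there as conjectures.

Our first theorem gives the asymptotics to all orders and classifies the clusters by them.
Let $Q_0,\ldots,Q_{n-1}\in\bR^n$ be obtained from the vectors $(k^j)_{k=1}^n$, $0\leq j\leq n-1$, by Gram--Schmidt orthogonalisation without normalisation.
These are the discrete Chebyshev polynomials. In particular, $Q_0=(1,\ldots,1)$ and $Q_1=(k-\frac{n+1}2)_{k=1}^n$.

\begin{mainthm}\label{thm:main}
There exist polynomials $P_i:\bR^n\times\bR\to\bR^n$, $i\geq0$, and a bijection $c=(c_0,\ldots,c_{n-1})\mapsto\bs\phi_c$
from $\bR^n$ onto the set of all kink $n$-clusters with the following properties.
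\begin{enumerate}[(i)]
\item For every $N\geq0$, the positions of $\bs\phi_c$ satisfy, as $t\to\infty$,
\begin{equation}\label{eq:expansion}
a_c(t)=\xi(t)+\sum_{i=0}^Nt^{-i}P_i(c,\log t)+\epsilon_N(t),\qquad |\epsilon_N(t)|+t|\epsilon_N'(t)|=O(t^{-N-\frac12}).
\end{equation}
\item $P_0=c_0Q_0$ and $P_1=c_1Q_1$. For $2\leq i\leq n-1$, the polynomial $P_i(c,s)-c_iQ_i$ depends only on $c_1,\ldots,c_{i-1}$ and $s$.
\item The map $\bR^n\ni c\mapsto\bs\phi_c(0)\in\cE_n$ is an injective immersion of class $C^\infty$.
\end{enumerate}
\end{mainthm}

The remainder also has an expansion to all orders, see Propositions~\ref{prop:formal} and~\ref{prop:exact}.
The first terms give the following sharp rates.

\begin{corollary}\label{cor:sharp}
For every kink $n$-cluster there exist $t_0,x_0\in\bR$ such that, as $t\to\infty$,
\begin{gather*}
a(t)=\xi(t+t_0)+x_0Q_0+O(t^{-2}\log t),\qquad \|g(t)\|_{L^\infty}=O(t^{-2}),\\
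\|g(t)\|_{H^1}^2=\frac{n(n^4-1)}{60}M^2U'''(1)^2\,\frac{\log t}{t^4}+O(t^{-4}).
\end{gather*}
\end{corollary}

Our second theorem proves uniqueness for all well-separated positions, with no restriction on the relative sizes of the gaps.

\begin{mainthm}\label{thm:positions}
There exist $\eta,y_*,C>0$ such that the following holds. Let
\[
\Omega:=\{b\in\bR^n: b_{k+1}-b_k>y_*\text{ for }1\leq k<n\}.
\]
For every $b\in\Omega$, there is exactly one solution $\bs\phi^b$ of \eqref{eq:csf} whose positions at $t=0$ equal $b$ and which satisfies
\begin{equation}\label{eq:trapped}
E(\bs\phi^b)\leq nM,\qquad \delta(\bs\phi^b(t))\leq\eta\quad\text{for all }t\geq0 .
\end{equation}
It is a kink $n$-cluster. The map $\Omega\ni b\mapsto\bs\phi^b(0)\in\cE_n$ is a $C^\infty$ embedding, and for all $b,\wt b\in\Omega$ and $t\geq0$
\[
\delta(\bs\phi^b(t))\leq\frac{C}{\rho(b)^{-1}+t^2},\qquad \|\bs\phi^b(t)-\bs\phi^{\wt b}(t)\|_\cE\leq C|b-\wt b|.
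\]
\end{mainthm}

The conjecture in \cite[Remark 1.5]{JL1} requires smallness only at $t=0$. In that form it is false.

\begin{proposition}\label{prop:sg}
Consider the sine-Gordon equation and $n=3$.
For every $\epsilon>0$ there are two distinct kink $3$-clusters which at $t=0$ have the same positions and satisfy $\delta<\epsilon$.
Moreover, there is a kink $3$-cluster for which the error $O(t^{-2}\log t)$ in Corollary~\ref{cor:sharp} cannot be improved.
\end{proposition}

\begin{remark}
The example is a cluster in both time directions, so it comes from an elastic collision.
We do not decide whether such solutions exist for the $\phi^4$ model.
Since a cluster may leave the neighbourhood of the multi-kinks and return to it, we also do not claim that the global immersion in Theorem~\ref{thm:main} is an embedding.
The series in \eqref{eq:expansion} is only claimed to be asymptotic.
\end{remark}

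\subsection{Structure of the paper and main ideas}
Section~\ref{sec:prelim} collects the interaction estimates and the modulation lemmas of \cite{JL1}.
The main theorems of \cite{JL1,JL2} are not used.
Section~\ref{sec:linear} contains energy estimates near a slowly moving multi-kink.

In Section~\ref{sec:diff} we compare two arbitrary clusters. To leading order the positions solve $a''=\nabla W(a)$, where $W:=2\kappa^2M^{-1}\rho$.
The key observation is that $W$ is \emph{convex}.
The distance between two solutions of this system is therefore a convex function of time, and it must be non-increasing if it grows sublinearly.
This argument does not linearise around $\xi$. We show that it survives the coupling with the remainder, which gives the uniqueness in Theorem~\ref{thm:positions}.

In Section~\ref{sec:formal} we construct approximate solutions of arbitrary order.
The linearisation of $a''=\nabla W(a)$ at $\xi$ has the solutions $t^{-j}Q_j$ and $t^{j+1}Q_j$, and the first family produces the parameters $c_j$.
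In Section~\ref{sec:class} we correct the approximate solutions to exact ones.
Each derivative in $c$ costs a fixed power of $t$, so the arbitrary order of approximation yields $C^\infty$ dependence.
We then identify a given cluster with some $\bs\phi_c$ by determining the $c_j$ one at a time.
Theorem~\ref{thm:positions} and Proposition~\ref{prop:sg} are proved in Section~\ref{sec:positions}.

\subsection{Other related results}
For $n=2$, Jendrej, Kowalczyk and Lawrie \cite{JKL} proved that the cluster is unique up to translations.
Chen and Jendrej \cite{CJ} showed that exponentially convergent multi-kinks with distinct velocities form a smooth manifold.
Strongly interacting multi-solitons of other equations were constructed in \cite{KMR,MR,LY}, among other works.
A recent classification of multi-solitons for a critical wave equation is due to Martel and Merle \cite{MM}.

Several of our tools are borrowed.
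Correcting the energy by a localised momentum goes back to Martel, Merle and Tsai \cite{MMT}, and corrected momenta in modulation equations are used in \cite{J,JKL,JL1}.
Solving backwards from large times is the method of Merle \cite{Merle} and Martel \cite{Martel}.
Moutinho \cite{Mou} built high-order approximate kink-kink solutions of the $\phi^6$ model from profiles similar to our class $\sS$.
Identifying a solution by successive improvements of a decay rate follows Duyckaerts and Merle \cite{DM} and Combet \cite{Combet}.
The spectrum in Lemma~\ref{lem:spectrum} is classical, and it appears for a first order system in C\^ote and Zaag \cite{CZ}.
The explicit sine-Gordon $3$-cluster is known, see Manton, Ole\'s, Roma\'nczukiewicz and Wereszczy\'nski \cite{MORW}.

\subsection{Notation}
For any function $u(t,x)$ we write $\bs u:=(u,\p_tu)$ and $\|\bs u\|:=\|\bs u\|_\cE$.
For scalar-valued functions of $x$, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\bR)$.
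A prime denotes the derivative of a function of one variable.
Constants in $\lesssim$ and $\simeq$ may depend on $U$, $n$ and the orders of derivatives involved. Further dependence is indicated where it occurs.
The letter $G$ stands for smooth functions which may change from line to line.
We fix a smooth function $\chi$ with $\chi(z)=0$ for $z\leq-\frac12$ and $\chi(z)=1$ for $z\geq\frac12$.

\section{Interactions of kinks and modulation parameters}\label{sec:prelim}
\subsection{Interaction estimates}
The function $w=1-H$ solves $\p_xw=-w\,m(w)$, where $m$ is smooth and positive on $[0,2)$ and $m(0)=1$.
Hence $e^{-x}$ is a constant multiple of $w\exp\int_0^w(m(s)^{-1}-1)s^{-1}\ud s$. Inverting this relation, we get
\begin{equation}\label{eq:sigma}
H(x)=1-\sigma(e^{-x})=-1+\sigma(e^x),\qquad \sigma\in C^\infty([0,\infty)),\quad \sigma(0)=0,\quad\sigma'>0,\quad\sigma'(0)=\kappa .
\end{equation}
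We set
\begin{gather*}
Z_k(a):=\p_{a_k}H(a)=(-1)^{k+1}\p_xH(\cdot-a_k),\qquad R(a):=-\p_x^2H(a)+U'(H(a)),\\
L(a):=-\p_x^2+U''(H(a)),\qquad F_k(a):=-\la R(a),Z_k(a)\ra,\qquad W(a):=2\kappa^2M^{-1}\rho(a).
\end{gather*}
Note that $L(a)Z_k=\p_{a_k}R$.

Fix $k\in\{0,\ldots,n\}$. Let $w_j:=(-1)^{j+1}\sigma(e^{a_j-x})$ for $1\leq j\leq k$, let $w_j:=(-1)^j\sigma(e^{x-a_j})$ for $k<j\leq n$, and let $w_0=w_{n+1}=0$. Then
\begin{equation}\label{eq:neck}
H(a)=(-1)^k+\sum_jw_j,\qquad R(a)=w_kw_{k+1}G_0(w)+\sum_{j\neq k,k+1}w_jG_j(w),
\end{equation}
with smooth $G_j$ and $G_0(0)=(-1)^kU'''(1)$.
Indeed, $R=U'(H(a))-\sum_jU'((-1)^jH(\cdot-a_j))$ is a smooth function of $w$.
When only $w_k$ and $w_{k+1}$ are non-zero, it equals $U'(\iota+w_k+w_{k+1})-U'(\iota+w_k)-U'(\iota+w_{k+1})$ with $\iota=(-1)^k$.

\begin{lemma}\label{lem:inter}
If $\rho=\rho(a)$ is small, then for all multi-indices $\beta$, all $i,l\geq0$ and all $j\neq k$
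\begin{gather}
\|\p_a^\beta R\|_{L^\infty}+|\p_a^\beta F|\lesssim\rho,\qquad \|\p_a^\beta R\|\lesssim\rho|\log\rho|^{\frac12},\qquad
|\la\p_x^iZ_j,\p_x^lZ_k\ra|\lesssim\rho|\log\rho|,\label{eq:inter}\\
|F-M\nabla W|\lesssim\rho^2|\log\rho|,\qquad |\nabla F-M\nabla^2W|\lesssim\rho^{\frac32}|\log\rho|^{\frac12}.\label{eq:force}
\end{gather}
Moreover, $\la L(a)h,h\ra\simeq\|h\|_{H^1}^2$ for all $h\in H^1$ orthogonal to $Z_1,\ldots,Z_n$.
\end{lemma}
\begin{proof}
Put $a_0=-\infty$ and $a_{n+1}=\infty$. On $[a_k,a_{k+1}]$, formula \eqref{eq:neck} gives
\[
|\p_a^\beta R|\lesssim e^{-(a_{k+1}-a_k)}+\rho\,(e^{a_k-x}+e^{x-a_{k+1}}).
\]
Together with $|\p_x^iZ_k|\lesssim e^{-|x-a_k|}$, this yields \eqref{eq:inter}.
The first bound in \eqref{eq:force} is \cite[Lemma 2.4]{JL1}.
The second follows by interpolating, on a unit ball around $a$, between the first one and $|\nabla^2(F-M\nabla W)|\lesssim\rho$.
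The coercivity is \cite[Lemma 2.10]{JL1}.
\end{proof}

\subsection{Modulation}
We use the following results without proof.

\begin{proposition}[{\cite[Lemmas 4.2, 4.3 and 4.8]{JL1}}]\label{prop:mod}
There exist $\eta_0,\eta_0'>0$ such that the following holds.
\begin{enumerate}[(i)]
\item If $\delta(\bs\phi_0)<\eta_0$, there is a unique $a=a(\bs\phi_0)$ such that $\|\bs\phi_0-(H(a),0)\|^2+\rho(a)<\eta_0'$
and $\la\phi_0-H(a),Z_k(a)\ra=0$ for all $k$. It satisfies $\|\bs\phi_0-(H(a),0)\|^2+\rho(a)\lesssim\delta(\bs\phi_0)$.
\item Let $\bs\phi$ be a solution with $E(\bs\phi)\leq nM$ and $\delta(\bs\phi(t))<\eta_0$ on a time interval. Set $a(t):=a(\bs\phi(t))$ and $\rho:=\rho(a(t))$.
Then $\delta(\bs\phi(t))\simeq\rho$ and $|a'|^2+\|\bs g\|^2\lesssim\rho$, and there is a $C^1$ function $p$ with values in $\bR^n$ such that
\[
|Ma'-p|\lesssim\rho,\qquad |p'-F(a)|\lesssim\rho/|\log\rho| .
\]
\end{enumerate}
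\end{proposition}

By the implicit function theorem, $\bs\phi_0\mapsto a(\bs\phi_0)$ is smooth.
The path $a(t)$ is of class $C^2$, since $\p_t^2\phi$ is continuous with values in $H^{-1}$.
The next lemma is the ejection argument from the proof of \cite[Lemma 6.4]{JL1}, in the form that we need.

\begin{lemma}\label{lem:eject}
There exist $\eta_1,C_1>0$ such that, if $E(\bs\phi)\leq nM$ and $\delta(\bs\phi(t))\leq\eta_1$ for all $t\geq0$, then
\[
\delta(\bs\phi(t))\leq C_1\big(\delta(\bs\phi(0))^{-\frac12}+t\big)^{-2}\qquad\text{for all }t\geq0 .
\]
\end{lemma}
\begin{proof}
Let $\beta:=-p\cdot\nabla\rho(a)$. We have $|\nabla\rho|\simeq\rho$ and $\nabla^2\rho\geq0$, so
\[
\beta'=-2\kappa^2|\nabla\rho|^2-Ma'\cdot\nabla^2\rho\,a'+O(\rho^2/|\log\rho|)\lesssim-\rho^2 .
\]
Since $|(\rho^{3/2})'|\lesssim\rho^2$, we get $(\beta-\epsilon\rho^{3/2})'\lesssim-\rho^2$ for a small constant $\epsilon>0$.
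The function $\beta-\epsilon\rho^{3/2}$ is bounded, hence $\int_0^\infty\rho^2\ud t<\infty$. As $\rho$ is Lipschitz in time, it tends to $0$.
Thus $\beta-\epsilon\rho^{3/2}$ decreases to $0$, and $M\rho'=-\beta+O(\rho^2)\leq-\frac\epsilon2\rho^{3/2}$. It remains to integrate and use $\delta\simeq\rho$.
\end{proof}

For any $C^2$ path $a(t)$ and any $g$, the left-hand side of \eqref{eq:csf} evaluated at $H(a)+g$ is
\begin{equation}\label{eq:res}
r(a,g):=\sum_k\big(a_k''Z_k-(a_k')^2\p_xZ_k\big)+R(a)+\p_t^2g+L(a)g+\cN(a,g),
\end{equation}
where $\cN(a,g):=U'(H(a)+g)-U'(H(a))-U''(H(a))g$. Pairing with $Z_k$ gives
\begin{gather}
\la r(a,g),Z_k\ra=Ma_k''-F_k(a)+\la\p_t^2g,Z_k\ra+\cR_k,\label{eq:res-proj}\\
\cR_k:=\sum_{j\neq k}\la a_j''Z_j-(a_j')^2\p_xZ_j,Z_k\ra+\la g,\p_{a_k}R\ra+\la\cN(a,g),Z_k\ra.\notag
\end{gather}
If $\la g,Z_k\ra=0$ for all $t$, then two differentiations in time give
\begin{equation}\label{eq:orth2}
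\la\p_t^2g,Z_k\ra=-2\la\p_tg,\p_tZ_k\ra-\la g,\p_t^2Z_k\ra .
\end{equation}

\section{Linear estimates near a slowly moving multi-kink}\label{sec:linear}
In this section $J\subset[T,\infty)$ is an interval and $a\in C^2(J;\bR^n)$ is \emph{$K$-slow}, which means that
\[
\rho(a)+|a'|^2+|a''|\leq Kt^{-2}\qquad\text{on }J.
\]
Constants may depend on $K$, and $T$ is large depending on $K$.
All the quantities in \eqref{eq:inter} are then $\lesssim t^{-7/4}$. Also $\|\p_tZ_k\|\lesssim t^{-1}$ and $\|\p_t^2Z_k\|\lesssim t^{-2}$.

For $u\in C(J;H^1)\cap C^1(J;L^2)$ we write
\[
\omega_k:=\la u,Z_k\ra,\qquad u=h+\sum_kb_kZ_k,\qquad\la h,Z_k\ra=0\ \text{ for all }k .
\]
The Gram matrix of the $Z_k$ is $M\,\mathrm{Id}+O(t^{-7/4})$ and its time derivative is $O(t^{-11/4})$. Hence
\begin{equation}\label{eq:b-omega}
|b|\simeq|\omega|,\qquad|b'|\lesssim|\omega'|+t^{-1}|\omega|,\qquad\|\bs u-\bs h\|\lesssim|\omega|+|\omega'|\lesssim\|\bs u\| .
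\end{equation}

\begin{lemma}\label{lem:energy}
Suppose that $\p_t^2u+L(a)u=f+\sum_k\lambda_kZ_k$ with $f\in C(J;L^2)$ and $\lambda_k\in C(J)$.
There is $I\in C^1(J)$ such that $I\simeq\|\bs h\|^2$ and
\begin{equation}\label{eq:en-general}
|I'|\leq\frac I{4t}+C\sqrt I\big(\|f\|+t^{-1}|\omega'|+t^{-\frac74}|\omega|\big).
\end{equation}
If $\omega\equiv0$, then
\begin{equation}\label{eq:en-orth}
|I'-\la f,\p_th\ra|\leq\frac I{4t}+Ct^{-1}\|f\|\sqrt I .
\end{equation}
\end{lemma}
\begin{proof}
Assume first that $\omega\equiv0$, so that $u=h$. For a large constant $\ell$, let
\begin{gather*}
\theta:=a_1'+\sum_{k=1}^{n-1}(a_{k+1}'-a_k')\,\chi\Big(\frac{x-(a_k+a_{k+1})/2}\ell\Big),\\
I:=\frac12\|\p_th\|^2+\frac12\la L(a)h,h\ra+\la\theta\p_xh,\p_th\ra .
\end{gather*}
We have $|\theta|\lesssim t^{-1}$, $|\p_x\theta|\lesssim(\ell t)^{-1}$ and $|\p_t\theta|\lesssim t^{-2}$. In particular, $I\simeq\|\bs h\|^2$ by Lemma~\ref{lem:inter}.
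Set $V:=U''(H(a))$. Integration by parts, justified by mollifying in $x$, gives
\begin{align*}
I'={}&\Big\la f+\sum_k\lambda_kZ_k,\p_th+\theta\p_xh\Big\ra+\frac12\int(\p_tV+\theta\p_xV)h^2\ud x\\
&+\int\p_t\theta\,\p_xh\,\p_th\ud x-\frac12\int\p_x\theta\,\big((\p_th)^2+(\p_xh)^2-Vh^2\big)\ud x .
\end{align*}
The function $\theta$ equals $a_k'$ on an interval around $a_k$ whose radius tends to $\infty$ with $T$.
Therefore $\p_tV+\theta\p_xV=U'''(H(a))\sum_k(a_k'-\theta)Z_k$ is $o(t^{-1})$ in $L^\infty$ as $T\to\infty$.
Taking first $\ell$ and then $T$ large, the three integrals have sum at most $I/(8t)$ in absolute value.

Pairing the equation with $Z_k$ and using \eqref{eq:orth2}, we get $|\lambda|\lesssim\|f\|+t^{-1}\|\bs h\|$.
Since $\la Z_k,\p_th\ra=-\la\p_tZ_k,h\ra$, we also have $|\la Z_k,\p_th+\theta\p_xh\ra|\lesssim t^{-1}\|\bs h\|$. This proves \eqref{eq:en-orth}.

In general, $h$ solves an equation of the same type, with $\lambda_k$ replaced by $\lambda_k-b_k''$ and $f$ replaced by
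$f-\sum_k\big(2b_k'\p_tZ_k+b_k(\p_t^2Z_k+\p_{a_k}R)\big)$. Now \eqref{eq:en-general} follows from \eqref{eq:en-orth} and \eqref{eq:b-omega}.
\end{proof}

\begin{lemma}\label{lem:poly}
There is $K_0=K_0(K)>0$ with the following property. Let $\cV\in C(J;L^\infty)$ satisfy $\|\cV(t)\|_{L^\infty}\leq Kt^{-2}$,
and let $\p_t^2u+(L(a)+\cV)u=f\in C(J;L^2)$. Then for all $t\leq s$ in $J$
\[
\|\bs u(t)\|\lesssim(s/t)^{K_0}s\|\bs u(s)\|+\int_t^s(\tau/t)^{K_0}\tau\|f(\tau)\|\ud\tau .
\]
\end{lemma}
\begin{proof}
Let $I$ be given by Lemma~\ref{lem:energy} for the forcing term $f-\cV u$. Set
\[
q_k:=\la\p_tu,Z_k\ra-\la u,\p_tZ_k\ra,\qquad\Xi^2:=|\omega|^2+t^2|q|^2+tI .
\]
From $\omega_k'=q_k+2\la u,\p_tZ_k\ra$ we get $|\omega'|\lesssim t^{-1}\Xi$, and hence $\|\bs u\|\lesssim\Xi\lesssim t\|\bs u\|$. Next,
\[
q_k'=\la f,Z_k\ra-\la u,(\p_t^2+\cV)Z_k\ra-\la h,\p_{a_k}R\ra-\sum_jb_j\la Z_j,\p_{a_k}R\ra .
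\]
We use $\|h\|\lesssim t^{-1/2}\Xi$ in the third term and $\|\p_{a_k}R\|_{L^\infty}\lesssim t^{-2}$ in the fourth, and obtain $|q'|\lesssim\|f\|+t^{-2}\Xi$.
Finally, \eqref{eq:en-general} gives $t|I'|\lesssim t^{-1}\Xi^2+t^{1/2}\Xi\|f\|$.
Altogether $|(\Xi^2)'|\leq2K_0t^{-1}\Xi^2+Ct\Xi\|f\|$, and Gronwall's inequality concludes the proof.
\end{proof}

\section{Difference of two kink clusters}\label{sec:diff}
We call a cluster \emph{normalised on $[T,\infty)$} if $\delta(\bs\phi(t))\leq4C_1t^{-2}$ for all $t\geq T$.
By Lemma~\ref{lem:eject}, every cluster is normalised on $[T,\infty)$ for $T$ large enough.
Throughout this section $T\geq T_1$, where $T_1$ is large and depends only on $U$ and $n$. All constants are independent of $T$ and of the clusters.

\begin{lemma}\label{lem:g-bound}
If $\bs\phi$ is normalised on $[T,\infty)$, then $|a''|\lesssim t^{-2}$ and $\|\bs g\|\lesssim t^{-7/4}$ for $t\geq T$.
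\end{lemma}
\begin{proof}
Proposition~\ref{prop:mod} gives $\rho+|a'|^2+\|\bs g\|^2\lesssim t^{-2}$. By \eqref{eq:res-proj} and \eqref{eq:orth2},
\begin{equation}\label{eq:a''}
Ma_k''=F_k(a)+2\la\p_tg,\p_tZ_k\ra+\la g,\p_t^2Z_k\ra-\cR_k .
\end{equation}
The right-hand side is $O(t^{-2}+t^{-1}|a''|)$. Hence $|a''|\lesssim t^{-2}$, and Section~\ref{sec:linear} applies.

Let $\Sigma:=R(a)-\sum_k(a_k')^2\p_xZ_k$, so that $\|\Sigma\|+t\|\p_t\Sigma\|\lesssim t^{-7/4}$ and
\begin{equation}\label{eq:g}
\p_t^2g+L(a)g=-\Sigma-\cN(a,g)-\sum_ka_k''Z_k .
\end{equation}
Let $I\simeq\|\bs g\|^2$ be given by Lemma~\ref{lem:energy}, and set
\begin{gather*}
\Theta:=\int\Big(U(H(a)+g)-U(H(a))-U'(H(a))g-\frac12U''(H(a))g^2\Big)\ud x,\\
\wt I:=I+\la\Sigma,g\ra+\Theta .
\end{gather*}
Then $|\Theta|\lesssim\|\bs g\|^3$ and $\Theta'=\la\cN,\p_tg\ra+O(t^{-1}\|\bs g\|^3)$. In particular, $I\leq2\wt I+Ct^{-7/2}$. By \eqref{eq:en-orth},
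\[
|\wt I'|\leq\frac I{4t}+Ct^{-1}\big(t^{-\frac74}+\|\bs g\|^2\big)\|\bs g\|\leq\frac I{2t}+Ct^{-\frac92}\leq\frac{\wt I}t+Ct^{-\frac92}.
\]
Thus $(t\wt I)'\geq-Ct^{-7/2}$. Since $t\wt I\to0$, we get $\wt I\leq Ct^{-7/2}$, and so $I\lesssim t^{-7/2}$.
\end{proof}

Let $\bs\phi$ and $\wt{\bs\phi}$ be two clusters normalised on $[T,\infty)$. A tilde marks the quantities associated with the second one. We set
\[
d:=a-\wt a,\qquad D:=|d|+t|d'|,\qquad u:=g-\wt g,\qquad B:=\int_0^1\nabla^2W(\wt a+sd)\ud s .
\]
By convexity, $\rho\lesssim t^{-2}$ on the whole segment between $\wt a$ and $a$.
We can therefore combine Lemma~\ref{lem:inter} with the mean value theorem, \emph{however large $d$ is}.
The matrix $B$ is symmetric and non-negative, and $|B|\lesssim t^{-2}$.

\begin{proposition}\label{prop:reduce}
Suppose that $D\leq\Lambda t^{-\mu}$ on $[T,\infty)$ for some $\mu\geq-\frac14$. Then there is $z\in C^2([T,\infty);\bR^n)$ such that
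\[
\|\bs u\|+|z-d|+t|z'-d'|\lesssim\Lambda t^{-\mu-\frac34},\qquad|z''-Bz|\lesssim\Lambda t^{-\mu-\frac52}.
\]
\end{proposition}
\begin{proof}
\textbf{Step 1.} (The remainders.)
Subtracting the two equations \eqref{eq:g}, we obtain $\p_t^2u+L(a)u=f-\sum_kd_k''Z_k$, where
\[
f=-(\Sigma-\wt\Sigma)-(\cN-\wt\cN)-(L(a)-L(\wt a))\wt g-\sum_k\wt a_k''(Z_k-\wt Z_k).
\]
Lemmas~\ref{lem:inter} and~\ref{lem:g-bound} give $\|f\|\lesssim t^{-7/4}(D+\|\bs u\|)$.
The orthogonality conditions give $\omega_k=\la u,Z_k\ra=-\la\wt g,Z_k-\wt Z_k\ra$, hence $|\omega|+|\omega'|\lesssim t^{-7/4}D$.
With $I$ as in Lemma~\ref{lem:energy}, we deduce
\[
\|\bs u\|\lesssim\sqrt I+t^{-\frac74}D,\qquad|(\sqrt I)'|\leq\frac{\sqrt I}{4t}+Ct^{-\frac74}D\quad\text{a.e.}
\]
By Lemma~\ref{lem:g-bound}, $t^{1/4}\sqrt I\to0$. Therefore $t^{1/4}\sqrt I\lesssim\int_t^\infty s^{-3/2}D\ud s$, which gives $\|\bs u\|\lesssim\Lambda t^{-\mu-3/4}$.

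\textbf{Step 2.} (The positions.)
We have $\|\p_tZ_k-\p_t\wt Z_k\|\lesssim t^{-1}D$ and $\|\p_t^2Z_k-\p_t^2\wt Z_k\|\lesssim|d''|+t^{-2}D$. Together with Lemmas~\ref{lem:inter} and~\ref{lem:g-bound}, this yields
\begin{equation}\label{eq:R-diff}
|\cR_k-\wt\cR_k|+|\la g,\p_t^2Z_k\ra-\la\wt g,\p_t^2\wt Z_k\ra|\lesssim t^{-\frac74}(|d''|+\|\bs u\|)+t^{-\frac72}D .
\end{equation}
Subtracting the two equations \eqref{eq:a''}, we get $|d''|\lesssim t^{-2}D+t^{-1}\|\bs u\|\lesssim\Lambda t^{-\mu-7/4}$.

The term $\la\p_tg,\p_tZ_k\ra$ in \eqref{eq:a''} is too large to be treated as an error, so we include it in the momentum.
Let $v_k:=a_k'-2M^{-1}\la g,\p_tZ_k\ra$. Then \eqref{eq:a''} becomes
\[
Mv_k'=F_k(a)-\la g,\p_t^2Z_k\ra-\cR_k .
\]
By \eqref{eq:force}, $F(a)-F(\wt a)=MBd+O(t^{-11/4}|d|)$. Using \eqref{eq:R-diff}, we find
\[
|v-\wt v-d'|\lesssim t^{-1}\|\bs u\|+t^{-\frac{11}4}D\lesssim\Lambda t^{-\mu-\frac74},\qquad|v'-\wt v'-Bd|\lesssim\Lambda t^{-\mu-\frac52}.
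\]
The function $z:=d-\int_t^\infty(v-\wt v-d')\ud s$ satisfies $z'=v-\wt v$ and has the required properties.
\end{proof}

\begin{proposition}\label{prop:lip}
For all $t\geq T$, we have $D(t)+\|\bs\phi(t)-\wt{\bs\phi}(t)\|\lesssim|d(T)|$.
\end{proposition}
\begin{proof}
Since $|d'|\lesssim t^{-1}$, the number $\Lambda:=\sup_{t\geq T}t^{-1/4}D(t)$ is finite.
Apply Proposition~\ref{prop:reduce} with $\mu=-\frac14$. For $\epsilon>0$, the function $w:=(|z|^2+\epsilon^2)^{1/2}$ satisfies
\[
w''\geq\frac{z\cdot z''}w\geq\frac{z\cdot Bz}w-C\Lambda t^{-\frac94}\geq-C\Lambda t^{-\frac94}.
\]
Thus $w+C'\Lambda t^{-1/4}$ is convex for a suitable constant $C'$. It is $o(t)$ at infinity, so it is non-increasing.
Letting $\epsilon\to0$, we get $\sup|z|\lesssim|d(T)|+\Lambda T^{-1/4}$.
Since $z'\to0$, integrating $z''=Bz+O(\Lambda t^{-9/4})$ from infinity gives the same bound for $t|z'|$. Hence $D$ is bounded, and
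\[
\sup D\lesssim|d(T)|+\Lambda T^{-\frac14}\leq|d(T)|+T^{-\frac12}\sup D .
\]
For $T_1$ large, $\sup D\lesssim|d(T)|$. Finally, $\|\bs\phi-\wt{\bs\phi}\|\lesssim D+\|\bs u\|$, and $\|\bs u\|$ is bounded by Proposition~\ref{prop:reduce} with $\mu=0$.
\end{proof}

\section{Approximate solutions of arbitrary order}\label{sec:formal}
\subsection{The linearised $n$-body problem}
Let $A$ be the symmetric $n\times n$ matrix defined by $v\cdot Av=\sum_{k=1}^{n-1}k(n-k)(v_{k+1}-v_k)^2$.

\begin{lemma}\label{lem:spectrum}
We have $\xi'=2t^{-1}Q_1$, $\xi''=\nabla W(\xi)$, $\nabla^2W(\xi)=t^{-2}A$ and $AQ_j=j(j+1)Q_j$.
\end{lemma}
\begin{proof}
The first three identities follow from \eqref{eq:xi}, which gives $2\kappa^2M^{-1}e^{-(\xi_{k+1}-\xi_k)}=k(n-k)t^{-2}$. Next,
\[
(Av)_k=(k-1)(n-k+1)(v_k-v_{k-1})-k(n-k)(v_{k+1}-v_k).
\]
For $v_k=k^j$, this is $j(j+1)k^j$ plus a polynomial in $k$ of lower degree. Since $A$ is symmetric, the Gram--Schmidt vectors are its eigenvectors.
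\end{proof}

\subsection{A class of functions}
Fix $t_*\geq2$ such that the gaps of $\xi(t)$ are at least $4$ for $t\geq t_*$. Put $\xi_0=-\infty$ and $\xi_{n+1}=\infty$. For $0\leq k\leq n$, let
\[
\Omega_k:=\{t\geq t_*,\ \xi_k-1\leq x\leq\xi_{k+1}+1\},\qquad X_k:=e^{\xi_k-x},\qquad Y_k:=e^{x-\xi_{k+1}} .
\]
Thus $X_0=Y_n=0$, and $X_k,Y_k\leq e$ on $\Omega_k$. With various constants $C$, we have
\begin{equation}\label{eq:XY}
X_kY_k=Ct^{-2},\qquad X_j=Ct^{-2(k-j)}X_k\ \ (j\leq k),\qquad Y_j=Ct^{-2(j-k)}Y_k\ \ (j\geq k).
\end{equation}

\begin{definition}
Let $\cA$ be the space of smooth functions $f(t,x)$ which on each $\Omega_k$ are finite sums of terms
\begin{equation}\label{eq:term}
(\log t)^px^qG(t^{-1},X_k,Y_k),\qquad p,q\in\{0,1,\ldots\},\quad G\in C^\infty([0,\infty)^3),
\end{equation}
where we require $G(\cdot,0,0)=0$ if $k\in\{0,n\}$.
Let $\sS$ be the space of smooth functions $\psi(z)$ which on each half-line $\pm z\geq-1$ are finite sums of terms $z^qe^{\mp z}G(e^{\mp z})$ with $G\in C^\infty([0,\infty))$.
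\end{definition}

The following facts are direct consequences of \eqref{eq:sigma}, \eqref{eq:neck} and \eqref{eq:XY}.
\begin{itemize}
\item $\cA$ is an algebra. It is preserved by $\p_x$, by $t\p_t$, and by multiplication by $t^{-1}$, $\log t$ or a smooth function of $H(\xi)$.
The $L^1$ and $L^2$ norms of its elements grow at most like a power of $\log t$.
\item $\p_xH\in\sS$. If $\psi\in\sS$, then $\psi(x-\xi_k)\in\cA$. Its terms contain the factor $X_k$ on $\Omega_k$, the factor $Y_{k-1}$ on $\Omega_{k-1}$, and the factor $t^{-2}$ on the other regions.
\item $(\p_a^\beta R)(\xi)\in t^{-2}\cA$ for every $\beta$.
\end{itemize}
Let $\zeta_k:=\chi(x-\xi_k)-\chi(x-\xi_{k+1})$ for $0\leq k\leq n$. These functions form a partition of unity, and $\zeta_k$ is supported in $\Omega_k$.

\begin{lemma}\label{lem:decomp}
Modulo $t^{-1}\cA$, every $f\in\cA$ is a linear combination of \emph{plateau terms} $(\log t)^px^q\zeta_k$ with $1\leq k<n$,
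and \emph{profile terms} $(\log t)^p\psi(x-\xi_k)$ with $\psi\in\sS$.
\end{lemma}
\begin{proof}
Write $f=\sum_k\zeta_kf$. The product of $\zeta_k$ and a term \eqref{eq:term} belongs to $\cA$.
Indeed, on the overlap of $\Omega_k$ with a neighbouring region, the variables of either region are smooth functions of those of the other. By Taylor's formula,
\[
G(t^{-1},X,Y)=G(0,0,0)+XG_1(X)+YG_2(Y)+XYG_3(X,Y)+t^{-1}G_4(t^{-1},X,Y).
\]
The first term gives a plateau term, and it vanishes if $k\in\{0,n\}$. The last two give elements of $t^{-1}\cA$, by \eqref{eq:XY}.
For the second term, set $\psi(z):=\chi(z)e^{-z}G_1(e^{-z})\in\sS$. Then
\[
\zeta_kX_kG_1(X_k)-\psi(x-\xi_k)=-\chi(x-\xi_{k+1})\psi(x-\xi_k)\in t^{-2}\cA,
\]
because $\chi(x-\xi_{k+1})$ contains the factor $Y_k$ on $\Omega_k$. The third term is symmetric.
Powers of $x$ are absorbed by writing $x=(x-\xi_k)+\xi_k$, since $z\sS\subset\sS$ and $\xi_k$ is affine in $\log t$.
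\end{proof}

The integral in $x$ of a plateau term or a profile term is a polynomial in $\log t$.
Iterating Lemma~\ref{lem:decomp}, we see that for $f\in\cA$ and every $N$
\begin{equation}\label{eq:integral}
\int f\ud x=\sum_{i<N}t^{-i}\Pi_i(\log t)+t^{-N}\int f_N\ud x,\qquad\Pi_i\text{ polynomials},\quad f_N\in\cA .
\end{equation}

\begin{lemma}\label{lem:solve}
Let $f\in\cA$ satisfy $\la f,Z_k(\xi)\ra\to0$ as $t\to\infty$ for all $k$, and let $\Pi_1,\ldots,\Pi_n$ be polynomials.
There is $u\in\cA$ such that $L(\xi)u-f\in t^{-1}\cA$ and $\la u,Z_k(\xi)\ra-\Pi_k(\log t)\to0$ for all $k$.
\end{lemma}
\begin{proof}
Write $V:=U''(H(\xi))$. We first show that for any $f\in\cA$ there are $u\in\cA$ and polynomials $\lambda_k$ such that
\begin{equation}\label{eq:solve}
L(\xi)u-f+\sum_k\lambda_k(\log t)Z_k(\xi)\in t^{-1}\cA .
\end{equation}
By Lemma~\ref{lem:decomp}, it suffices to treat plateau terms and profile terms.

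Let $f=\Pi\zeta_k$, where $\Pi$ is a polynomial in $(\log t,x)$. Set $\wt\Pi:=\sum_{j\geq0}\p_x^{2j}\Pi$. Then
\[
L(\xi)(\wt\Pi\zeta_k)-f=(V-1)\wt\Pi\zeta_k-2\p_x\wt\Pi\,\p_x\zeta_k-\wt\Pi\,\p_x^2\zeta_k .
\]
On $\Omega_k$, the function $V-1$ vanishes at $X_k=Y_k=0$. By the proof of Lemma~\ref{lem:decomp}, the right-hand side consists of profile terms modulo $t^{-1}\cA$.

Now let $f=\psi(x-\xi_k)$ with $\psi\in\sS$; the factor $(\log t)^p$ plays no role.
Subtracting a multiple of $Z_k(\xi)$, we can assume that $\la\psi,H'\ra=0$. The function
\[
v(z):=H'(z)\int_0^z\frac1{H'(s)^2}\int_s^\infty\psi(y)H'(y)\ud y\ud s
\]
solves $-v''+U''(H)v=\psi$. We claim that $v\in\sS$. For $l\geq1$, the substitution $y=z+y'$ shows that
$\int_z^\infty y^qe^{-ly}G(e^{-y})\ud y$ is a finite sum of terms $z^{q'}e^{-lz}\wt G(e^{-z})$ with smooth $\wt G$.
Apply this with $l=2$ and recall that $H'(z)=e^{-z}\sigma'(e^{-z})$ with $\sigma'>0$.
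We find that the integrand in $s$ is a polynomial plus a sum of terms $s^qe^{-s}G(e^{-s})$.
By the case $l=1$, its primitive has the same form. This proves the claim for $z\geq-1$.
For $z\leq1$ we argue in the same way, using $\int_s^\infty\psi H'=-\int_{-\infty}^s\psi H'$. Finally,
\[
L(\xi)\big[v(x-\xi_k)\big]-f=\big(V-U''(H(x-\xi_k))\big)v(x-\xi_k)\in t^{-2}\cA .
\]
Indeed, by \eqref{eq:neck} each term of the first factor contains $Y_k$ or $t^{-2}$ on $\Omega_k$, and $X_{k-1}$ or $t^{-2}$ on $\Omega_{k-1}$. This proves \eqref{eq:solve}.

Pair \eqref{eq:solve} with $Z_k(\xi)$ and use $L(\xi)Z_k(\xi)\in t^{-2}\cA$. The assumption on $f$ gives $\lambda_k(\log t)\to0$, hence $\lambda_k=0$.
By \eqref{eq:integral}, the last requirement is met after adding to $u$ a combination of the $Z_k(\xi)$ whose coefficients are polynomials in $\log t$.
\end{proof}

\subsection{The iteration}
The functions below also depend on $c\in\bR^n$. We write $f\in\cA_m$ if there are polynomials $f_m,f_{m+1},\ldots$ in $c$, with coefficients in $\cA$, such that
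\[
\Big\|\p_c^\alpha\p_x^j(t\p_t)^l\Big(f-\sum_{i=m}^Nt^{-i}f_i\Big)\Big\|=O(t^{-N})\qquad\text{as }t\to\infty,
\]
for all $N,\alpha,j,l$, locally uniformly in $c$.
The class $\cP_m$ of functions of $(c,t)$ is defined in the same way, the $f_i$ being polynomials in $(c,\log t)$.
Indices add under products, and $\p_t$ raises the index by one. By \eqref{eq:integral}, $\la\cA_m,\cA_l\ra\subset\cP_{m+l}$.

Suppose that $a-\xi\in\cP_1$ and $g\in\cA_2$. Taylor's formula at $a=\xi$, $g=0$ shows that
\[
H(a)-H(\xi)\in\cA_1,\qquad Z_k(a)-Z_k(\xi)\in\cA_1,\qquad\p_a^\beta R(a)\in\cA_2,\qquad\cN(a,g)\in\cA_4,
\]
and that multiplication by a smooth function of $(H(a),g)$ preserves each $\cA_m$.

\begin{proposition}\label{prop:formal}
There exist $\bR^n$-valued polynomials $P_i(c,s)$, $i\geq1$, and polynomials $g_i$ in $c$ with coefficients in $\cA$, $i\geq2$, such that for all $m\geq2$ the functions
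\[
a^m:=\xi+\sum_{i=1}^{m-2}t^{-i}P_i(c,\log t),\qquad g^m:=\sum_{i=2}^mt^{-i}g_i
\]
satisfy
\begin{equation}\label{eq:formal}
r(a^m,g^m)\in\cA_{m+1},\qquad\la g^m,Z_k(a^m)\ra\in\cP_{m+1}\quad\text{for all }k .
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $P_i$ and $g_{i+2}$ involve only the $c_j$ with $1\leq j\leq i$, and for $i\leq n-1$ the polynomial $P_i-c_iQ_i$ does not involve $c_i$;
\item there are $\psi_k\in\sS$ such that
\[
g_2=-\frac M2U'''(1)\sum_{k=1}^{n-1}(-1)^kk(n-k)\zeta_k+\sum_{k=1}^n\psi_k(x-\xi_k);
\]
\item $P_1=c_1Q_1$, and if $c_1=0$, then $P_2\cdot Q_j$ has degree at most one in $s$ for all $j\neq2$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $m=1$, \eqref{eq:formal} holds with $a^1=\xi$ and $g^1=0$. Let $m\geq2$ and assume \eqref{eq:formal} at the rank $m-1$. We abbreviate $g:=g^{m-1}$.

\textbf{Step 1.} (Correction of the positions.)
We choose $a^m$ so that
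\begin{equation}\label{eq:step1}
r(a^m,g)\in\cA_m,\qquad\la g,Z_k(a^m)\ra\in\cP_m,\qquad\la r(a^m,g),Z_k(a^m)\ra=o(t^{-m}).
\end{equation}
For $m=2$, this holds with $a^2=\xi$, by \eqref{eq:res-proj}, \eqref{eq:force} and Lemma~\ref{lem:spectrum}.

Let $m\geq3$ and $i:=m-2$. We add $\beta:=t^{-i}P_i(c,\log t)\in\cP_{m-2}$ to $a^{m-1}$.
Each term of \eqref{eq:res} changes by an element of $\cA_m$, and $\la g,Z_k\ra$ changes by an element of $\cP_m$.
So the first two conditions in \eqref{eq:step1} hold for any $P_i$.
In \eqref{eq:res-proj}, the quantity $\la\p_t^2g,Z_k\ra+\cR_k$ changes by $O(t^{-m-1})$, by \eqref{eq:inter}.
By \eqref{eq:force} and Lemma~\ref{lem:spectrum}, $F$ changes by $Mt^{-2}A\beta+o(t^{-m})$.
Hence the vector $(\la r,Z_k\ra)_k$ changes by $M(\beta''-t^{-2}A\beta)+o(t^{-m})$.

Before the change, this vector equals $t^{-m}\Pi(c,\log t)+o(t^{-m})$ for some polynomial $\Pi$. The third condition in \eqref{eq:step1} thus reads
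\begin{equation}\label{eq:indicial}
\big(\p_s^2-(2i+1)\p_s+i(i+1)-j(j+1)\big)(P_i\cdot Q_j)=-M^{-1}\Pi\cdot Q_j,\qquad0\leq j\leq n-1 .
\end{equation}
If $j\neq i$, the operator on the left is a bijection on polynomials in $s$ and preserves the degree.
If $j=i$, it is onto and its kernel consists of the constants. In that case we impose $P_i(c,0)\cdot Q_i=c_i|Q_i|^2$.

\textbf{Step 2.} (Correction of the remainder.)
By \eqref{eq:step1}, we have $r(a^m,g)-t^{-m}f\in\cA_{m+1}$, where $f$ is a polynomial in $c$ with coefficients in $\cA$ and $\la f,Z_k(\xi)\ra\to0$.
Also $\la g,Z_k(a^m)\ra-t^{-m}\Pi_k(c,\log t)\in\cP_{m+1}$ for some polynomials $\Pi_k$.
Applying Lemma~\ref{lem:solve} to the coefficient of each monomial in $c$, we find $g_m$ such that
\[
L(\xi)g_m+f\in t^{-1}\cA,\qquad\la g_m,Z_k(\xi)\ra+\Pi_k(c,\log t)\to0 .
\]
Adding $t^{-m}g_m$ to $g$ changes \eqref{eq:res} by $t^{-m}L(\xi)g_m$ modulo $\cA_{m+1}$.
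An element of $\cP_m$ which is $o(t^{-m})$ lies in $\cP_{m+1}$, so we obtain \eqref{eq:formal}. Property (i) holds by construction.

\textbf{Step 3.} (The first terms.)
For $m=2$, the function $f=t^2r(\xi,0)$ has $p=q=0$ in \eqref{eq:term}. By \eqref{eq:neck} and \eqref{eq:xi}, its value $G(0,0,0)$ on $\Omega_k$ is
\[
(-1)^kU'''(1)\kappa^2t^2e^{-(\xi_{k+1}-\xi_k)}=(-1)^kU'''(1)Mk(n-k)/2 .
\]
For such $f$, the proofs of Lemmas~\ref{lem:decomp} and~\ref{lem:solve} produce no factor $\log t$, which gives (ii).

By (ii), if $g-t^{-2}g_2\in\cA_3$, then $\|g\|_{L^\infty}+t^2\|\p_t^2g\|_{L^\infty}=O(t^{-2})$ and $\|g\|=O(t^{-2}\sqrt{\log t})$.
Lemma~\ref{lem:inter} and \eqref{eq:res-proj} then yield $\la r(\xi,g),Z_k(\xi)\ra=O(t^{-4}\log t)$.
For $m=3$ this means that $\Pi=0$ in \eqref{eq:indicial}, so $P_1=c_1Q_1$.
For $m=4$ and $c_1=0$ it means that $\Pi$ has degree at most one in $s$. This proves (iii).
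\end{proof}

\section{Construction and classification of kink clusters}\label{sec:class}
We set $P_0:=c_0Q_0$ and
\[
\bar a^m:=a^m+c_0Q_0,\qquad\bar g^m(t,x):=g^m(t,x-c_0),\qquad\Phi_c^m:=H(\bar a^m)+\bar g^m .
\]

\begin{proposition}\label{prop:exact}
There is a family of solutions $\bs\phi_c$ of \eqref{eq:csf} such that $c\mapsto\bs\phi_c(0)$ is of class $C^\infty$ and, for all $\mu>0$, all $\alpha$ and all sufficiently large $m$,
\begin{equation}\label{eq:exact}
\|\p_c^\alpha(\bs\phi_c-\bs\Phi_c^m)(t)\|=O(t^{-\mu})\qquad\text{as }t\to\infty,
\end{equation}
locally uniformly in $c$. If a solution $\bs\phi$ satisfies $\|\bs\phi(t)-\bs\phi_c(t)\|=O(t^{-\mu})$ for all $\mu$, then $\bs\phi=\bs\phi_c$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:formal}, $t^2\|g^m\|_{L^\infty}$ is eventually bounded by a constant independent of $m$ and $c$.
Hence there is $K=K(U,n)$ with the following property.
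For any $m$ and any ball of parameters $c$, there is $T$ such that $\bar a^m$ is $K$-slow on $[T,\infty)$, and
\begin{equation}\label{eq:V-small}
\|U''(\Phi_c^m+w)-U''(H(\bar a^m))\|_{L^\infty}\leq Kt^{-2}\qquad\text{whenever }t\geq T\text{ and }\|w\|_{H^1}\leq t^{-2}.
\end{equation}
Let $K_0$ be given by Lemma~\ref{lem:poly} and put $\mu_0:=K_0+3$. Fix $\mu\geq\mu_0$, $m\geq\mu+3$ and a ball of parameters.
Constants may now depend on these choices, but not on the time $S$ below.
Write $\Phi:=\Phi_c^m$ and $r:=\p_t^2\Phi-\p_x^2\Phi+U'(\Phi)$. By \eqref{eq:formal}, $\|\p_c^\alpha r\|\lesssim t^{-\mu-3}$ for all $\alpha$.

\textbf{Step 1.} (Uniform bounds.)
For $S>T$, let $\Phi+u^S$ be the solution of \eqref{eq:csf} with $\bs u^S(S)=0$. Thus
\begin{equation}\label{eq:uS}
\p_t^2u^S-\p_x^2u^S+U'(\Phi+u^S)-U'(\Phi)=-r .
\end{equation}
Suppose that $\|\bs u^S(t)\|\leq t^{-\mu}$ on some interval $[T',S]\subset[T,S]$.
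By the mean value theorem and \eqref{eq:V-small}, Lemma~\ref{lem:poly} applies to \eqref{eq:uS}, and it gives $\|\bs u^S(t)\|\lesssim t^{-\mu-1}$ on $[T',S]$.
If $T$ is large, a continuity argument yields $\|\bs u^S(t)\|\leq t^{-\mu}$ on $[T,S]$.

\textbf{Step 2.} (Derivatives in $c$.)
The function $\bs u^S$ is smooth in $c$. We claim that
\begin{equation}\label{eq:uS-der}
\|\p_c^\alpha\bs u^S(t)\|\lesssim t^{-\mu+2|\alpha|}\quad\text{on }[T,S],\qquad\text{provided that }2|\alpha|\leq\mu-\mu_0 .
\end{equation}
For $\alpha\neq0$, differentiating \eqref{eq:uS} gives $(\p_t^2-\p_x^2+U''(\Phi+u^S))\p_c^\alpha u^S=f_\alpha$, with zero data at $t=S$.
Apart from $-\p_c^\alpha r$, every term of $f_\alpha$ contains a factor $U^{(l)}(\Phi+u^S)-U^{(l)}(\Phi)$ or a factor $\p_c^\beta u^S$ with $|\beta|<|\alpha|$.
The other factors are bounded in $L^\infty$. By induction on $|\alpha|$, we get $\|f_\alpha\|\lesssim t^{-\mu+2|\alpha|-2}$, and Lemma~\ref{lem:poly} gives \eqref{eq:uS-der}.

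\textbf{Step 3.} (Passage to the limit.)
Consider two solutions which are both $O(t^{-\mu_0})$-close to $\bs\Phi$.
For large times, their difference $v$ solves a homogeneous equation covered by Lemma~\ref{lem:poly}, so
\begin{equation}\label{eq:v-diff}
\|\bs v(t)\|\lesssim(s/t)^{K_0}s^{1-\mu_0}\qquad\text{for }t\leq s .
\end{equation}
The same bound holds for $v=u^S-u^{S'}$ and $T\leq t\leq s=S<S'$.
Hence $\bs u^S(t)$ converges as $S\to\infty$, uniformly in $c$, and $\Phi+u^S$ converges to a solution $\phi_c$.
By \eqref{eq:uS-der} and interpolation in $c$, the convergence holds locally in $C^j$ whenever $2(j+1)\leq\mu-\mu_0$. The limit inherits \eqref{eq:uS-der} for $|\alpha|\leq j$.

Letting $s\to\infty$ in \eqref{eq:v-diff}, we see that at most one solution is $O(t^{-\mu_0})$-close to $\bs\Phi$.
This proves the last assertion. Since $\|\bs\Phi_c^{m'}-\bs\Phi_c^m\|=O(t^{-m+2})$ for $m'>m$, it also shows that $\bs\phi_c$ does not depend on $\mu$, $m$ or the ball.
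As $\mu$ is arbitrary and the flow is smooth, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1.} (The expansion.)
By \eqref{eq:exact}, $\delta(\bs\phi_c(t))\to0$ locally uniformly in $c$. In particular, $\bs\phi_c$ is a cluster.
Let $\Upsilon_k(t,b):=\la\phi_c(t)-H(b),Z_k(b)\ra$. Fix $\mu$ and take $m$ large.
By \eqref{eq:formal} and \eqref{eq:exact}, the function $\Upsilon(t,\bar a^m(t))$ and its time derivative are $O(t^{-\mu})$.
We have $\p_b\Upsilon(t,\bar a^m(t))=-M\,\mathrm{Id}+o(1)$, and $\p_t\Upsilon$, $\p_b\Upsilon$ are uniformly Lipschitz in $b$ near $\bar a^m(t)$.
The implicit function theorem and the uniqueness in Proposition~\ref{prop:mod} show that the positions $a_c$ and the remainder $g$ of $\bs\phi_c$ satisfy
\begin{equation}\label{eq:ac}
|a_c-\bar a^m|+|a_c'-(\bar a^m)'|+\|g-\bar g^m\|_{H^1}=O(t^{-\mu}).
\end{equation}
This proves (i), and (ii) is contained in Proposition~\ref{prop:formal}.

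\textbf{Step 2.} (Injectivity and immersion.)
Let $c\neq\hat c$ and let $j$ be the first index at which they differ. By (i) and (ii),
\begin{equation}\label{eq:two-c}
a_{\hat c}-a_c=(\hat c_j-c_j)t^{-j}Q_j+O(t^{-j-\frac12}),
\end{equation}
and this relation can be differentiated once in $t$. Hence $c\mapsto\bs\phi_c$ is injective.

Similarly, let $\gamma\in\bR^n\setminus\{0\}$ and let $j$ be the first index with $\gamma_j\neq0$.
By \eqref{eq:exact} and Proposition~\ref{prop:formal}~(i),
\[
\gamma\cdot\p_c\phi_c(t)=\gamma_jt^{-j}\sum_k(Q_j)_kZ_k(\bar a^m)+O(t^{-j-\frac12})\qquad\text{in }L^2 .
\]
This is non-zero for large $t$. By the chain rule applied to the flow, $\gamma\cdot\p_c\bs\phi_c(0)\neq0$, which proves (iii).

\textbf{Step 3.} (A first rate of convergence.)
It remains to prove that every cluster $\bs\phi$ is one of the $\bs\phi_c$.
We apply Section~\ref{sec:diff} with $\wt{\bs\phi}=\bs\phi_c$, on an interval $[T,\infty)$ where both clusters are normalised. Constants may now depend on $\bs\phi$ and $c$.

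Take first $c=0$. By Proposition~\ref{prop:lip}, $D$ is bounded, hence so are $a-\xi$ and $\wt a-\xi$.
Therefore $v\cdot Bv\simeq t^{-2}\sum_k(v_{k+1}-v_k)^2$. Thus $BQ_0=0$, and $B\geq\beta t^{-2}$ on $Q_0^\perp$ for some $\beta>0$.
Let $z$ be given by Proposition~\ref{prop:reduce} with $\mu=0$, and let $z^\perp$ be its orthogonal projection on $Q_0^\perp$.

Choose an irrational $\nu\in(0,\frac12)$ with $\nu(\nu+1)\leq\beta/2$, and set $w:=|z^\perp|-C_2t^{-\nu}$.
For $C_2$ large, we have $w(T)<0$, and wherever $w>0$
\[
w''\geq\beta t^{-2}|z^\perp|-Ct^{-\frac52}-\nu(\nu+1)C_2t^{-\nu-2}\geq\beta t^{-2}w>0 .
\]
A bounded function which is convex where it is positive, and is negative at $T$, cannot become positive. Hence $|z^\perp|=O(t^{-\nu})$.
It follows that the gaps of $a$ differ from those of $\xi$ by $O(t^{-\nu})$. The same is true for each $a_c$, by (i). So for \emph{every} $c$
\begin{equation}\label{eq:B}
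B=t^{-2}A+O(t^{-2-\nu}).
\end{equation}

\textbf{Step 4.} (Identification of the parameters.)
We show by induction that for each $i\geq0$ there is $c^{(i)}$ such that $D=O(t^{-i\nu})$ when $\wt{\bs\phi}=\bs\phi_{c^{(i)}}$.
We can take $c^{(0)}=0$. Assume the claim for $i$, and put $\mu:=i\nu$ and $\mu':=\mu+\nu$. Note that $\mu'$ is not an integer.
By Proposition~\ref{prop:reduce} and \eqref{eq:B}, the components of $z=\sum_jz_jQ_j$ satisfy
\[
z_j''-j(j+1)t^{-2}z_j=O(t^{-2-\mu'}).
\]
Variation of constants gives $z_j=\gamma_jt^{-j}+\wt\gamma_jt^{j+1}+O(t^{-\mu'})$, and this relation can be differentiated once.
Since $z=O(t^{-\mu})$, all the $\wt\gamma_j$ vanish, and $\gamma_j=0$ for $j<\mu$. For $j>\mu'$ the term $\gamma_jt^{-j}$ is part of the error.

If no $j\in\{0,\ldots,n-1\}$ lies in $[\mu,\mu')$, we obtain $D=O(t^{-\mu'})$ and set $c^{(i+1)}:=c^{(i)}$.
Otherwise there is exactly one such $j$, and $d=\gamma_jt^{-j}Q_j+O(t^{-\mu'})$, again with one derivative.
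We then define $c^{(i+1)}$ by adding $\gamma_j$ to the $j$-th entry of $c^{(i)}$.
Since $j+\frac12\geq\mu'$, \eqref{eq:two-c} completes the induction.

The sequence $c^{(i)}$ is constant, equal to some $c$, once $i\nu>n-1$.
For this $c$, both $D$ and, by Proposition~\ref{prop:reduce}, $\|\bs u\|$ are $O(t^{-\mu})$ for all $\mu$.
Hence so is $\|\bs\phi-\bs\phi_c\|$, and Proposition~\ref{prop:exact} gives $\bs\phi=\bs\phi_c$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Let the cluster be $\bs\phi_c$. By \eqref{eq:ac}, $g=t^{-2}g_2(t,\cdot-c_0)+O(t^{-5/2})$ in $H^1$.
The bounds on $g$ follow from Proposition~\ref{prop:formal}~(ii), because $\|\zeta_k\|_{H^1}^2=2\log t+O(1)$ and $\sum_kk^2(n-k)^2=n(n^4-1)/30$.

Since $\xi'=2t^{-1}Q_1$, the translated cluster $\phi_c(t-c_1/2,x+c_0)$ has its first two parameters equal to $0$.
It thus suffices to show that $P_2$ has degree at most one in $s$ when $c_1=0$.
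By Proposition~\ref{prop:formal}, we only have to consider $P_2(0,s)\cdot Q_2$ for $n\geq3$.

Let $\phi$ be the cluster with $c=0$. The cluster $(-1)^n\phi(t,-x)$ has positions $(-a_{n+1-k})_k$.
This transformation of $\bR^n$ fixes $\xi$ and maps $Q_2$ to $-Q_2$. So the parameters $\hat c$ of the reflected cluster satisfy $\hat c_0=\hat c_1=0$ and
\[
-P_2(0,s)\cdot Q_2=P_2(\hat c,s)\cdot Q_2=P_2(0,s)\cdot Q_2+\hat c_2|Q_2|^2 .
\]
Hence $P_2(0,s)\cdot Q_2$ is constant in $s$.
\end{proof}

\section{Kink clusters with prescribed initial positions}\label{sec:positions}
\subsection{Existence, uniqueness and smoothness}
\begin{proof}[Proof of Theorem~\ref{thm:positions}]
Fix $\eta\leq\eta_1$ such that $T:=\eta^{-1/2}\geq T_1$. Call a solution \emph{trapped} if it satisfies \eqref{eq:trapped}.

\textbf{Step 1.} (Uniqueness and bounds.)
By Lemma~\ref{lem:eject} and Proposition~\ref{prop:mod}, a trapped solution with initial positions $b$ is a cluster and satisfies
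$\delta(\bs\phi(t))\lesssim(\rho(b)^{-1}+t^2)^{-1}$. Moreover, $\bs\phi(\cdot-T)$ is normalised on $[T,\infty)$.
By Proposition~\ref{prop:lip}, any two trapped solutions satisfy
\begin{equation}\label{eq:lip}
\sup_{t\geq0}\|\bs\phi(t)-\wt{\bs\phi}(t)\|\lesssim|a(0)-\wt a(0)| .
\end{equation}
This proves the uniqueness and both estimates of the theorem.
We choose $y_*$ so large that $\sup_{t\geq0}\delta(\bs\phi(t))\leq\eta/2$ for every trapped solution with $a(0)\in\Omega$.

\textbf{Step 2.} (Existence and smoothness.)
Let $\Omega'$ be the set of $b\in\Omega$ which are the initial positions of a trapped solution.
It is non-empty, since a sufficiently late time translate of any $\bs\phi_c$ is trapped.
It is closed in $\Omega$, by \eqref{eq:lip} and the continuity of the flow.

Let $b\in\Omega'$. By Theorem~\ref{thm:main}, the corresponding solution is $\bs\phi_{c^*}$ for some $c^*$.
We know that $\delta(\bs\phi_c(t))\to0$ locally uniformly in $c$, and that $\bs\phi_c$ is continuous in $c$ on bounded time intervals.
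Since $\delta(\bs\phi_{c^*}(t))\leq\eta/2$ for $t\geq0$, the solution $\bs\phi_c$ is trapped for all $c$ near $c^*$.
For these $c$, the map $\mathfrak a(c):=a(\bs\phi_c(0))$ is smooth. Passing to the limit in \eqref{eq:lip}, we get
\[
\|\gamma\cdot\p_c\bs\phi_c(0)\|\lesssim|\gamma\cdot\p_c\mathfrak a(c)|\qquad\text{for all }\gamma\in\bR^n .
\]
The left-hand side is positive for $\gamma\neq0$, by Theorem~\ref{thm:main}~(iii). So $\mathfrak a$ is a local diffeomorphism.
Therefore $\Omega'$ is open, and near $b$ the map $b\mapsto\bs\phi^b(0)=\bs\phi_{\mathfrak a^{-1}(b)}(0)$ is smooth.

Since $\Omega$ is convex, $\Omega'=\Omega$. The map $b\mapsto\bs\phi^b(0)$ has the smooth left inverse $\bs\phi_0\mapsto a(\bs\phi_0)$, so it is an embedding.
\end{proof}

\subsection{A cluster in both time directions}
\begin{proof}[Proof of Proposition~\ref{prop:sg}]
For the sine-Gordon equation, $H(x)=\frac4\pi\arctan e^x-1$, $\kappa=4/\pi$ and $M=8/\pi^2$.
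With $s:=2t^2$, we thus have $\xi=(-\log s,0,\log s)$. Let
\[
\tau:=1+i(s+2x+1)e^x+(s-2x+1)e^{2x}+ie^{3x},\qquad\phi:=1-\frac4\pi\arg\tau .
\]
Since $\operatorname{Re}\tau>0$ for $x\leq0$ and $\operatorname{Im}\tau>0$ for $x\geq0$, the branch $\arg\tau\in(-\frac\pi2,\pi)$ is smooth.
Comparing the coefficients of $e^x,\ldots,e^{5x}$, one checks the bilinear identity (of the type introduced by Hirota \cite{Hirota})
\[
\tau(\p_x^2\tau-\p_t^2\tau)-(\p_x\tau)^2+(\p_t\tau)^2=\tfrac14(\tau^2-\bar\tau^2).
\]
Dividing by $\tau^2$ and taking the imaginary part, we find that $v:=4\arg\tau$ solves $\p_x^2v-\p_t^2v=\sin v$. This means that $\phi$ solves \eqref{eq:csf}.

Let $\tau_0:=(1+ise^x)(1-ie^x)(1+is^{-1}e^x)$. Then $H(\xi)=1-\frac4\pi\arg\tau_0$ and
\begin{equation}\label{eq:tau}
\tau-\tau_0=i(2+2x-s^{-1})e^x+(2-2x-s^{-1})e^{2x}.
\end{equation}
For large $t$, it follows that $\tau/\tau_0-1$ and its $x$-derivative are $O\big((1+|x|)\min(e^{-|x|},s^{-1})\big)$,
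and that $\p_t\tau/\tau=O\big(t\min(e^{-|x|},s^{-1})\big)$. Hence $\delta(\bs\phi(t))\to0$, so $\bs\phi$ is a kink $3$-cluster.

The function $\phi$ is even in $t$. For large $t_1$, the clusters $\bs\phi(\cdot+t_1)$ and $\bs\phi(\cdot-t_1)$ have the initial data $(\phi(t_1),\pm\p_t\phi(t_1))$.
These data are distinct, have the same positions, and satisfy $\delta<\epsilon$. This proves the first assertion.

Finally, \eqref{eq:tau} gives $\|\phi-H(\xi)\|_{L^\infty}\lesssim t^{-2}\log t$, and at the point $x=\xi_1$ it gives $\phi-H(\xi)=\frac4\pi s^{-1}\log s+O(t^{-2})$.
Since $\|g\|_{L^\infty}=O(t^{-2})$, we conclude that $|a(t)-\xi(t)|\simeq t^{-2}\log t$. Any other choice of $(t_0,x_0)$ in Corollary~\ref{cor:sharp} gives an error of order at least $t^{-1}$.
\end{proof}

\end{document}
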